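\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\def\ot{\otimes}
\def\va{\varepsilon}
\def\rh{\rightharpoonup}
\def\lh{\leftharpoonup}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\OO{{\mathcal O}}
\def\Tr{{\rm Tr}}
\def\Br{{\rm Br}}

\begin{document}
\title{Hopf algebras of dimension $2q$ in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over a field of characteristic two every Hopf algebra of
dimension $2q$, with $q$ an odd prime, is commutative or cocommutative.
If the field is algebraically closed there are exactly seven of them.
\end{abstract}
\maketitle

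\section*{Introduction}
Let $p$ and $q$ be distinct primes. In characteristic zero every Hopf algebra of
dimension $pq$ is commutative or cocommutative. For dimension $2q$ this is due to
Masuoka \cite{m1} in the semisimple case and to Ng \cite{ng} in general. For odd
primes the semisimple case was completed by Etingof and Gelaki \cite{eg1}, and the
general case very recently by Zhen, Liu and Yu \cite{zly}.

Much less is known in positive characteristic. Even the classification in prime
dimension, begun in \cite{eg2, nw}, has only just been finished by Guo, Li and Lu
\cite{gll}. There are two general methods which bring characteristic zero back into
the picture, namely the lifting theorem of \cite{eg2} and the cyclic trace formula
of \cite{gll}. Both require the dimension to be non-zero in the ground field, so
neither applies to Hopf algebras of dimension $pq$ in characteristic $p$. For these,
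the classification results that we know of assume that the Hopf algebra is pointed,
see for instance \cite{sc, xi}.

In this paper we solve the problem for $p=2$ and every odd prime $q$. We show that
a Hopf algebra of dimension $2q$ over a field of characteristic two is commutative
or cocommutative, with no assumption on its coradical or on its antipode. We do not
settle the case of an odd characteristic $p$; the reason is explained in
Remark \ref{re:odd}.

As in \cite{gll}, we count eigenvalues of the canonical element of $H\ot H^*$. In
prime dimension this count has no room to spare, whereas in dimension $2q$ it is off
by a factor two. Two new results deal with this and with the vanishing of the
dimension. The first says that the Brauer traces considered in \cite{gll} are
rational integers also when the characteristic divides the dimension. The second
recovers the missing factor: if $H$ is unimodular but not cosemisimple, then every
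eigenvalue coming from an anti-Yetter--Drinfeld module occurs at least twice.

After collecting some classical facts in Section \ref{se:1}, we prove the first of
these results in Section \ref{se:2}. In Section \ref{se:3} we prove the second, and
we give a criterion for the existence of an eigenvalue different from $1$. These two
Sections are written for an arbitrary positive characteristic. The classification is
carried out in Section \ref{se:4}.

\section{Preliminaries}\label{se:1}
Unless otherwise stated, $k$ is the algebraic closure of $\FF_p$, and all Hopf
algebras, modules and comodules are finite dimensional over $k$. Let $H$ be a Hopf
algebra with antipode $S$ and group of grouplike elements $G(H)$. We write
$\Delta(h)=h_1\ot h_2$, and for $\gamma\in H^*$ we put $\gamma\rh h=h_1\gamma(h_2)$
and $h\lh\gamma=\gamma(h_1)h_2$. We fix a non-zero right integral $\lambda\in H^*$.
Thus $\lambda(h_1)h_2=\lambda(h)1$, and consequently
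\begin{equation}\label{int1}
\lambda(g_1h)g_2=\lambda(gh_1)S(h_2),\qquad g,h\in H.
\end{equation}
The following known results will be used; for (A) and (B) see also \cite{mo}.
\begin{itemize}
\item[(A)] $S$ is bijective, and $H$ is a free $H^*$-module of rank one, both for
$\rh$ and for $\lh$. A semisimple Hopf algebra is unimodular. $H$ is cosemisimple if
and only if $\lambda(1)\neq 0$. A subbialgebra of $H$ is a Hopf subalgebra.
\item[(B)] If $K$ is a Hopf subalgebra, then $H$ is free as a left and as a right
$K$-module. Every left coideal $I$ of $H$ with $KI\subseteq I$ is a free $K$-module
\cite{nz}.
\item[(C)] There are distinguished elements $a\in G(H)$ and $\alpha\in G(H^*)$ such
that $S^4(h)=a(\alpha\rh h\lh\alpha^{-1})a^{-1}$. Here $\alpha=\va$ if and only if $H$
is unimodular, and $a=1$ if and only if $H^*$ is unimodular \cite{r1}. If $H$ is
unimodular then, by \cite[Theorem 3]{r2},
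\begin{equation}\label{int2}
\lambda(gh)=\lambda(S^2(h)g),\qquad g,h\in H.
\end{equation}
\item[(D)] If $H$ is semisimple and cosemisimple then $p\nmid\dim H$, see \cite{lr} or
\cite[Corollary 3.2]{eg2}.
\item[(E)] If the trivial comodule is the only simple $H$-comodule, then $\dim H$ is a
power of $p$, see \cite{m2}.
\item[(F)] A Hopf algebra of prime dimension different from $p$ is a group algebra
\cite[Theorem 1.1]{gll}. We only need the case $p=2$, which is in \cite{nw}.
\end{itemize}

Modules and comodules are left ones unless we say otherwise, and a left coaction is
written $m\mapsto m_{(-1)}\ot m_{(0)}$. The comodules form a rigid monoidal category.
In it projective and injective objects coincide, and the tensor product of a
projective object with any object, on either side, is projective. In particular, the
trivial comodule $k$ is projective only if $H$ is cosemisimple. The left dual $M^*$
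satisfies
\begin{equation}\label{adj}
{\rm Hom}(U\ot M,V)\cong{\rm Hom}(U,V\ot M^*).
\end{equation}
We write $[V:M]$ for composition multiplicities, of modules or of comodules. If
$P(M)$ is the projective cover of a simple comodule $M$, then
\begin{equation}\label{mult}
[H:M]=\dim{\rm Hom}(P(M),H)=\dim P(M).
\end{equation}
Recall also that $V\ot H\cong H^{\oplus\dim V}$ for every module, and for every
comodule, $V$.

For a module $X$ and a comodule $M$, the canonical element of $H\ot H^*$ gives the
invertible operator
\[
T_{X,M}:\ X\ot M\to X\ot M,\qquad T_{X,M}(x\ot m)=m_{(-1)}x\ot m_{(0)}.
\]
We denote by $\mu_\xi(A)$ the algebraic multiplicity of $\xi\in k$ as an eigenvalue
of an operator $A$, and abbreviate $\mu_\xi(X,M)=\mu_\xi(T_{X,M})$. Since $T_{X,M}$ is
natural in both variables, $\mu_\xi(X,M)$ is additive on short exact sequences in
each of them.

The two variables play symmetric roles. Indeed, $M$ is a module and $X$ is a comodule
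over $H'=(H^*)^{\rm op,cop}$, and the flip carries $T_{X,M}$ to the operator
$T_{M,X}$ of $H'$. By (A), the comodule $H$ becomes the regular $H'$-module.

Finally, let $\OO$ be the ring of Witt vectors of $k$, and let $[\xi]\in\OO$ be the
Teichm\"uller representative of $\xi\in k$. The Brauer trace of an operator $A$ over
$k$ is the cyclotomic integer $\Br(A)=\sum_\xi\mu_\xi(A)[\xi]$.

\section{Brauer traces of the canonical operator}\label{se:2}
It follows from \cite[Theorem 2.1]{gll} that $\Br(T_{X,H})$ is a rational integer if
$p\nmid\dim H$. In this Section we remove the restriction on the dimension. We begin
with a congruence which is, up to the choice of the coefficient ring,
\cite[Lemma 3.1]{gll}. We include the short argument given there.

\begin{lemma}\label{le:cong}
Let $r=p^e$, let $\pi$ be a permutation of a finite set $\Omega$ with $\pi^r=1$, and
let $\Omega_0$ be its set of fixed points. Let $A$ be an $\Omega\times\Omega$ matrix
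over $\OO$ with $A_{\pi i,\pi j}=A_{ij}$, and let $A_0$ be the reduction modulo $p$ of
its $\Omega_0\times\Omega_0$ submatrix. Then
\[
\sum_{i\in\Omega}(A^r)_{i,\pi i}\equiv\Br(A_0^r)\pmod{p^{e+1}}.
\]
In particular, $\Tr(A^r)\equiv\Br(\overline{A}^{\,r})\pmod{p^{e+1}}$ for every square
matrix $A$ over $\OO$ with reduction $\overline{A}$.
\end{lemma}

\begin{proof}
After a change of basis in $\OO^{\Omega_0}$ we may assume that $A_0$ is upper
triangular. The left hand side is the sum of the weights
$\prod_{t=0}^{r-1}A_{i_t,i_{t+1}}$ of all sequences $(i_t)_{t\in\ZZ}$ in $\Omega$ with
$i_{t+r}=\pi i_t$. Shifting a sequence does not change its weight. Since
$i_{t+r^2}=i_t$, each orbit of the shift has some length $p^b$, and the orbits with
$b>e$ contribute $0$ modulo $p^{e+1}$.

If $b\leq e$ then $i_{t+r}=i_t$, so all $i_t$ lie in $\Omega_0$. If moreover $b\geq 1$,
every period contains a step with $i_t>i_{t+1}$. The contribution of the orbit then
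has $p$-adic valuation at least $b+p^{e-b}\geq e+1$. There remain the constant
sequences, and these contribute $A_{ii}^r\equiv[(A_0)_{ii}]^r\pmod{p^{e+1}}$.
\end{proof}

We also need a divisibility property at the primes different from $p$.

\begin{lemma}\label{le:orbit}
Let $F\subset k$ be a finite field, $\xi\in F^\times$, and $\ell$ a prime dividing the
order of $\xi$. For any sequence $A_1,A_2,\ldots$ of square matrices over $F$, the
integers $\mu_\xi(A_j^{\ell^j})$ tend to $0$ in the $\ell$-adic topology.
\end{lemma}

\begin{proof}
The multiset of eigenvalues $\theta$ of $A_j$ with $\theta^{\ell^j}=\xi$ is stable under
${\rm Gal}(k/F)$. The order of such a $\theta$ is divisible by $\ell^j$. Hence the length
of its orbit is a multiple of the order $o_j$ of $|F|$ in $(\ZZ/\ell^j)^\times$. Now $o_j$
divides $(\ell-1)\ell^{j-1}$ and tends to infinity, so its $\ell$-adic valuation tends
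to infinity as well.
\end{proof}

Fix a comodule $M$. For a module $X$ and $n\geq 1$ define an operator $\rho_n(X)$ on
$X^{\ot n}\ot M$ by
\[
\rho_n(X)(x_1\ot\cdots\ot x_n\ot m)=x_2\ot\cdots\ot x_n\ot m_{(-1)}x_1\ot m_{(0)}.
\]
For $M=k$ this is the cyclic shift used in \cite{ksz, gll}. Coassociativity gives
\begin{equation}\label{rho}
\rho_1(X)=T_{X,M},\qquad \rho_{nt}(X)^t=\rho_n(X^{\ot t}).
\end{equation}
Choose bases of $X$ and $M$, and lift the matrix of $T_{X,M}$ in any way to a matrix
\begin{equation}\label{lift}
\widetilde{T}=\sum_{u,v}E_{uv}\ot T_{uv}
\end{equation}
over $\OO$. Here the $E_{uv}$ are the matrix units for the basis $\{x_v\}$ of $X$, and
the $T_{uv}$ are square matrices of size $\dim M$. Then $\rho_n(X)$ lifts to
\[
\widetilde{\rho}_n(x_{v_1}\ot\cdots\ot x_{v_n}\ot m)=
\sum_u x_{v_2}\ot\cdots\ot x_{v_n}\ot x_u\ot T_{uv_1}m.
\]
Applying this $r$ times produces sequences $v_1,\ldots,v_{n+r}$. A sequence contributes
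to the trace precisely when $v_{i+r}=v_i$ for $1\leq i\leq n$. Therefore
\[
\Tr(\widetilde{\rho}_n^{\,r})=\sum_{(v_i)_{i\in\ZZ/r}}
\Tr(T_{v_{n+r}v_r}\cdots T_{v_{n+2}v_2}T_{v_{n+1}v_1}).
\]
The right hand side depends only on $n$ modulo $r$. By Lemma \ref{le:cong} we conclude
that, for $r=p^e$ and $n\equiv 1\pmod r$,
\begin{equation}\label{cont}
\Br(\rho_n(X)^r)\equiv\Br(T_{X,M}^r)\pmod{p^{e+1}}.
\end{equation}

\begin{theorem}\label{te:rat}
Let $H$ be a Hopf algebra of dimension $d$, $X$ a module and $M$ a comodule. Then:
\begin{itemize}
\item[(i)] every prime dividing the order of an eigenvalue of $T_{X,M}$ divides $d$;
\item[(ii)] $\Br(T_{H,M})$ and $\Br(T_{X,H})$ are rational integers.
\end{itemize}
\end{theorem}

\begin{proof}
The structure constants of $H$ and $M$ lie in a finite field, so all the operators
$\rho_n(H)$ are given by matrices over this field. We enlarge it as needed when we
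apply Lemma \ref{le:orbit}.

(i) Every simple module occurs in $H$, so we may take $X=H$. Let $\ell$ be a prime
dividing the order of an eigenvalue $\xi$. The module $H^{\ot n}$ is free of rank
$d^{n-1}$, so (\ref{rho}) gives
\[
\mu_\xi\bigl(\rho_{\ell^j}(H)^{\ell^j}\bigr)=d^{\ell^j-1}\mu_\xi(H,M).
\]
By Lemma \ref{le:orbit} this tends to $0$ $\ell$-adically, and hence $\ell$ divides $d$.

(ii) By symmetry it suffices to consider $T=T_{H,M}$. We first determine the spectrum
of $\rho=\rho_\ell(H)$ for a prime $\ell\nmid pd$. Let $\xi\in k^\times$ have order prime
to $\ell$, and put $\mu=\mu_{\xi^\ell}(T)$. From $\rho^\ell=T_{H^{\ot\ell},M}$ we get
\begin{equation}\label{total}
\sum_{\eta^\ell=1}\mu_{\xi\eta}(\rho)=d^{\ell-1}\mu.
\end{equation}
Put $s=d^{\ell^j-1}$, so that $H^{\ot\ell^j}\cong H\ot k^s$. By (\ref{rho}), the operator
$\rho_{\ell^{j+1}}(H)^{\ell^j}$ is similar to the tensor product of $\rho$ with the cyclic
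shift of $(k^s)^{\ot\ell}$. This shift fixes $s$ basis vectors and permutes the others in
$(s^\ell-s)/\ell$ cycles of length $\ell$. For a primitive $\ell$-th root of unity $\eta$
we obtain
\[
\mu_{\xi\eta}\bigl(\rho_{\ell^{j+1}}(H)^{\ell^j}\bigr)
=s\left(\mu_{\xi\eta}(\rho)+\frac{(sd)^{\ell-1}-d^{\ell-1}}{\ell}\,\mu\right).
\]
Let $j$ tend to infinity. In the $\ell$-adic topology the left hand side tends to $0$
by Lemma \ref{le:orbit}, $s$ is a unit, and $(sd)^{\ell-1}=d^{\ell^j(\ell-1)}$ tends to $1$.
Using also (\ref{total}) we find
\[
\mu_{\xi\eta}(\rho)=\frac{d^{\ell-1}-1}{\ell}\,\mu,\qquad
\mu_{\xi}(\rho)=\mu+\frac{d^{\ell-1}-1}{\ell}\,\mu.
\]
The $\ell$-th roots of unity add up to zero. Consequently, for $r$ prime to $\ell$,
\begin{equation}\label{exact}
\Br(\rho^r)=\sum_\xi\mu_{\xi^\ell}(T)[\xi]^r,
\end{equation}
where $\xi$ runs over the elements of $k^\times$ of order prime to $\ell$.

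Now let $N$ be the least common multiple of the orders of the eigenvalues of $T$; it is
prime to $p$. Let $c$ be prime to $N$, and take $r=p^e\equiv 1\pmod N$ with $e\geq 1$. By
Dirichlet's theorem there is a prime $\ell\nmid pd$ with $\ell\equiv 1\pmod r$ and
$\ell c\equiv 1\pmod N$. For this prime (\ref{exact}) says that $\Br(\rho^r)=\Br(T^c)$,
and (\ref{cont}) becomes
\[
\Br(T^c)\equiv\Br(T)\pmod{p^{e+1}}.
\]
As $e$ can be arbitrarily large, $\Br(T^c)=\Br(T)$. So the cyclotomic integer $\Br(T)$
is equal to all its conjugates.
\end{proof}

We will apply this in the same way as in \cite[Section 4]{gll}.

\begin{corollary}\label{co:equi}
Suppose that $\dim H=pq$, with $q\neq p$ a prime, and let $T$ be one of the operators
$T_{X,H}$ and $T_{H,M}$. Then the eigenvalues of $T$ are roots of unity of $q$-power
order. All primitive $q$-th roots of unity have the same multiplicity in $T$, and
$\mu_{\xi\eta}(T)=\mu_\xi(T)$ whenever $\xi^q\neq 1$ and $\eta^q=1$.
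\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{te:rat}(i). The integral linear relations among the
roots of unity of $q$-power order in $\OO$ are generated by the sums over the cosets
of the subgroup of order $q$. So by Theorem \ref{te:rat}(ii) the function
$\xi\mapsto\mu_\xi(T)-\delta_{\xi,1}\Br(T)$ is constant on these cosets.
\end{proof}

\section{Eigenvalues when $H$ is not cosemisimple}\label{se:3}
We now draw two consequences from the failure of cosemisimplicity. The first is the
existence of an eigenvalue different from $1$. Its proof combines the double counting
of \cite[Lemma 3.2]{gll} with the trace argument behind Lorenz's theorem \cite{lz} on
the dimensions of projective modules over an involutory Hopf algebra. We use this
argument in the categorical form given by Bulacu, Caenepeel and Torrecillas
\cite{bct}.

\begin{proposition}\label{pr:cauchy}
Suppose that $\dim H=pn$ with $n>1$ prime to $p$, that the order of $S^2$ is a power
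of $p$, and that $H$ is not cosemisimple. Then $T_{H,H}$ is not unipotent.
\end{proposition}

\begin{proof}
Assume that $T_{H,H}$ is unipotent. Then so is every $T_{X,M}$. Let ${\mathcal G}$ be the
Grothendieck ring of the category of comodules, and
$\overline{\mathcal G}={\mathcal G}/p{\mathcal G}$. Every element of the finite ring
$\overline{\mathcal G}$ is the class of a comodule $M$. Sending it to the character
$\chi_M\in H$ defines a ring morphism, which is injective because the characters of
the simple comodules are linearly independent.

We claim that an idempotent of $\overline{\mathcal G}$ whose dimension is $0$ in $\FF_p$
is zero. Represent it by a comodule $M$, take $X=H$, and choose a lift (\ref{lift}). The
matrix $(\Tr\,T_{uv})_{u,v}$ reduces modulo $p$ to the matrix $L$ of left multiplication
by the idempotent $\chi_M$ on $H$. Take $r=p^e$ such that the entries of $L$ lie in
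$\FF_r$. The operator $T_{H,M^{\ot r}}$ lifts to
\[
Q=\sum_{u_0,\ldots,u_r}E_{u_0u_r}\ot T_{u_0u_1}\ot\cdots\ot T_{u_{r-1}u_r}.
\]
Let $\Omega$ be the set of $r$-tuples of indices, let $\pi$ be the cyclic shift to the
left, and put
\[
A_{IJ}=\Tr(T_{i_1j_1}\cdots T_{i_rj_r}),\qquad I,J\in\Omega.
\]
Then $A_{\pi I,\pi J}=A_{IJ}$. The fixed points of $\pi$ are the constant tuples, and
$\Tr(T_{uv}^r)\equiv(\Tr\,T_{uv})^r\pmod p$, so that $A_0=L$.

The trace of $Q^r$ is a sum over the sequences $(u_t)_{t\in\ZZ/r^2}$. If we put
$I_t=(u_t,u_{t+r},\ldots,u_{t+(r-1)r})$, then $I_r=\pi I_0$, and the summand is
$A_{I_0I_1}\cdots A_{I_{r-1}I_r}$. Hence $\Tr(Q^r)=\sum_I(A^r)_{I,\pi I}$. Apply
Lemma \ref{le:cong} to both sides. Since $T_{H,M^{\ot r}}$ is unipotent and $L$ is
idempotent, the result is
\[
\dim H\,(\dim M)^r\equiv{\rm rank}\,L\pmod{p^{e+1}}.
\]
The left hand side is divisible by $p^{e+1}$, because $p$ divides $\dim M$. As $e$ can be
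arbitrarily large, $L=0$. So $\chi_M=0$, which proves the claim.

It follows that $1$ is the only idempotent of dimension $1$. In a finite ring some power
of each element is idempotent, so every element of $\overline{\mathcal G}$ of non-zero
dimension is invertible.

Next we show that $p$ divides the dimension of every projective comodule. If not, the
ideal of $\overline{\mathcal G}$ spanned by the projective comodules contains a unit. The
classes of the $P(M)$, with $M$ simple, then span $\overline{\mathcal G}$, and so they
form a basis. The double dual permutes this basis in orbits of $p$-power length, and
the coordinates of $1$ are constant on the orbits. Taking dimensions, we find an
indecomposable projective comodule $P$ with $p\nmid\dim P$ and an isomorphism
$\varphi:\ P\to P^{**}$.

View $\varphi$ as a linear operator on $P$. If $p^b$ is the order of $S^2$, then
$\varphi^{p^b}$ is an automorphism of the indecomposable comodule $P$. It has a single
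eigenvalue, and therefore so has $\varphi$. Hence $\Tr(\varphi)\neq 0$. But this trace is
the composite
\[
k\xrightarrow{\ {\rm coev}\ }P\ot P^*\xrightarrow{\ \varphi\ot id\ }
P^{**}\ot P^*\xrightarrow{\ {\rm ev}\ }k .
\]
So $k$ is a direct summand of a projective comodule, a contradiction.

By (\ref{mult}), the class of $H$ in ${\mathcal G}$ is now of the form $pR$, and the
product of the class of any comodule $M$ with $R$ is $(\dim M)R$. Thus $n^{-1}R$ is an
idempotent of dimension $1$ in $\overline{\mathcal G}$, and it must be equal to $1$. We
obtain $\chi_M=(\dim M)1$ for all $M$. So $k$ is the only simple comodule, and this
contradicts (E).
\end{proof}

For the second consequence we recall from \cite{hkrs} that an anti-Yetter--Drinfeld
module is a left module $Y$ with a right coaction $y\mapsto y_{[0]}\ot y_{[1]}$ such that
\begin{equation}\label{ayd}
(hy)_{[0]}\ot(hy)_{[1]}=h_2y_{[0]}\ot h_3y_{[1]}S(h_1).
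\end{equation}
The map $\omega_Y(y)=y_{[1]}y_{[0]}$ is then linear and colinear. Indeed, by (\ref{ayd}),
\begin{gather*}
\omega_Y(hy)=h_3y_{[1]}S(h_1)h_2y_{[0]}=h\,\omega_Y(y),\\
\omega_Y(y)_{[0]}\ot\omega_Y(y)_{[1]}=y_{[3]}y_{[0]}\ot y_{[4]}y_{[1]}S(y_{[2]})
=y_{[1]}y_{[0]}\ot y_{[2]}.
\end{gather*}
For every module $X$, the space $X\ot H$ is an anti-Yetter--Drinfeld module with coaction
$id\ot\Delta$ and action $h(x\ot g)=h_2x\ot h_3gS(h_1)$. In this case
\begin{equation}\label{omega}
\omega_{X\ot H}(x\ot g)=g_3x\ot g_4g_1S(g_2)=g_1x\ot g_2=T_{X,H}(x\ot g).
\end{equation}
The two maps in the next proof express, in this setting, the agreement of induction and
coinduction in the unimodular case, for which compare Shimizu \cite{sh}.

\begin{proposition}\label{pr:double}
Let $H$ be unimodular and not cosemisimple. For every anti-Yetter--Drinfeld module $Y$
and every $\xi\in k$ we have $\mu_\xi(Y,H)\geq 2\mu_\xi(\omega_Y)$.
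\end{proposition}

\begin{proof}
Write $T=T_{Y,H}$, and define $\iota:\ Y\to Y\ot H$ and $\kappa:\ Y\ot H\to Y$ by
\[
\iota(y)=y_{[0]}\ot y_{[1]},\qquad\kappa(y\ot g)=\lambda(gS^{-1}(y_{[1]}))\,y_{[0]}.
\]
The map $\iota$ is injective, and the colinearity of $\omega_Y$ says that
$T\iota=\iota\,\omega_Y$. We have $\kappa(y_{[0]}\ot gy_{[1]})=\lambda(g)y$. Hence $\kappa$ is
surjective and, by (A), $\kappa\iota=\lambda(1)\,id_Y=0$. Finally,
\begin{align*}
\kappa T(y\ot g)
&\overset{(\ref{ayd})}{=}\lambda\bigl(g_4g_1S^{-1}(y_{[1]})S^{-1}(g_3)\bigr)\,g_2y_{[0]}\\
&\overset{(\ref{int2})}{=}\lambda\bigl(S(g_3)g_4g_1S^{-1}(y_{[1]})\bigr)\,g_2y_{[0]}
=\lambda\bigl(g_1S^{-1}(y_{[1]})\bigr)\,g_2y_{[0]}\\
&\overset{(\ref{int1})}{=}\lambda\bigl(gS^{-1}(y_{[2]})\bigr)\,y_{[1]}y_{[0]}
=\omega_Y\kappa(y\ot g).
\end{align*}
Thus ${\rm Im}\,\iota\subseteq{\rm Ker}\,\kappa$ are $T$-stable subspaces, and $T$ acts as
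$\omega_Y$ both on ${\rm Im}\,\iota$ and on $(Y\ot H)/{\rm Ker}\,\kappa$.
\end{proof}

\begin{corollary}\label{co:double}
Let $H$ be unimodular and not cosemisimple, $X$ a simple module, and $\xi$ an eigenvalue
of $T_{X,H}$. Then $X$ is a quotient of a module $Y$ with $\mu_\xi(Y,H)\geq 2\dim Y$.
\end{corollary}

\begin{proof}
By (\ref{omega}), the generalized $\xi$-eigenspace $Y$ of $T_{X,H}$ is a non-zero
anti-Yetter--Drinfeld submodule of $X\ot H$, and $\mu_\xi(\omega_Y)=\dim Y$. The inequality
follows from Proposition \ref{pr:double}. The map $id\ot\va:\ X\ot H\to X$ is $H$-linear.
It does not vanish on $Y$, since $y=(id\ot\va)(y_{[0]})\ot y_{[1]}$ for all $y\in Y$.
\end{proof}

\section{Hopf algebras of dimension $2q$}\label{se:4}
From now on $p=2$, $q$ is an odd prime and $\dim H=2q$. We first treat the case where
$H$ or $H^*$ has a grouplike element of order $q$, and then show that this case always
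occurs.

\begin{proposition}\label{pr:index}
If $q$ divides $|G(H)|$ or $|G(H^*)|$, then $H$ is commutative or cocommutative.
\end{proposition}

\begin{proof}
By duality we may assume that there is a $\gamma\in G(H^*)$ of order $q$. Fix a primitive
$q$-th root of unity $\zeta$ and put $H_i=\{h\mid\gamma\rh h=\zeta^ih\}$, for $i\in\ZZ/q$.
This is an algebra grading of $H$ by left coideals. By (A) and (B) each $H_i$ has
dimension $2$. In the same way, the eigenspaces of $h\mapsto h\lh\gamma$ are right
coideals of dimension $2$.

Write $B=H_0=k1\oplus kx$ with $\va(x)=0$. Then $x^2=cx$ for some $c\in k$. Since
$\Delta(x)\in H\ot B$, the coalgebra axioms give $\Delta(x)=x\ot 1+g\ot x$ for some
$g\in G(H)$. Applying $\Delta$ to $x^2=cx$ we find
\[
xg-gx=c(g+g^2).
\]
If $g$ has order $2q$, then $H$ is a group algebra. If $g$ has order $q$, then
$0=xg^q-g^qx=c(1+g)$, so $c=0$. In this case $x$ is nilpotent and commutes with $g$. The
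elements $g$ and $x$ generate a commutative Hopf subalgebra strictly larger than the
reduced algebra $k[g]$, and by (B) it is $H$.

In the remaining cases $B$ is a Hopf subalgebra. This is clear if $g=1$. If $g$ has
order $2$, then $\gamma(g)=1$, so that $B=k[g]$. By (B), each $H_i$ is now a free left
$B$-module of rank one. As an algebra, $B$ is either local or isomorphic to $k\times k$.

Suppose that $B$ is local. Since $\gamma$ and $\va$ agree on $B$, the map
$h\mapsto h\lh\gamma$ is a $B$-linear automorphism of $H_i$ of order dividing $q$. It is
therefore a scalar. So $H_i$ is also a right coideal, and hence a subcoalgebra. A
coalgebra of dimension $2$ is cocommutative, and it follows that $H$ is cocommutative.

Suppose that $B\cong k\times k$. The counit does not vanish on a non-zero left coideal,
so $H_1H_i\neq 0$. This is a $B$-stable left coideal, and (B) gives $H_1H_i=H_{i+1}$.
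Write $H_1=Bt$. Then $tb=\sigma(b)t$ for an algebra endomorphism $\sigma$ of $B$, and
$H_i=Bt^i$ for all $i\geq 1$. In particular $t^q$ is a unit of $B$, so $\sigma^q=id$. As
${\rm Aut}(k\times k)$ has order $2$, we get $\sigma=id$, and $H$ is commutative.
\end{proof}

\begin{lemma}\label{le:side}
Suppose that $q$ divides neither $|G(H)|$ nor $|G(H^*)|$. Then $S^8=id$, and one of
$H$, $H^*$ is unimodular and not cosemisimple.
\end{lemma}

\begin{proof}
By (B) both groups have order at most $2$, so $S^8=id$ by (C).

Assume that neither $H$ nor $H^*$ is unimodular. Then the elements $a$ and $\alpha$ in (C)
have order $2$, and $\alpha(a)=1$ because the characteristic is $2$. By (A) and (B), $H$ is
free over $k[\alpha]$, so the left coideal $\{h\mid\alpha\rh h=h\}$ has dimension $q$. It
is stable under left multiplication by $a$, and hence free over $k[a]$. This is
impossible, as $q$ is odd.

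So we may assume that $H$ is unimodular. If $H$ is cosemisimple, then $H^*$ is unimodular
by (A), and $H^*$ is not cosemisimple by (D).
\end{proof}

Our last Lemma describes the structure to which the count of eigenvalues will lead.

\begin{lemma}\label{le:two}
Suppose that $\dim P(k)=2$ and $G(H)=1$. Let $D$ be the greatest common divisor of the
dimensions of the non-trivial simple comodules. Then:
\begin{itemize}
\item[(i)] $\dim P(M)\in\{\dim M,\,2\dim M\}$ for every simple comodule $M$;
\item[(ii)] $D\leq 2$;
\item[(iii)] if $D=2$ and some simple comodule has dimension $2$, then $H$ is
commutative.
\end{itemize}
\end{lemma}

\begin{proof}
Non-trivial simple comodules exist, since $[H:k]=2<2q$. Both composition factors of
$P(k)$ are trivial, so for $M$ simple $P(k)\ot M$ is a projective extension of $M$ by
$M$. It has $P(M)$ as a direct summand, and this gives (i). By (\ref{adj}),
\[
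[M\ot M^*:k]=\dim{\rm Hom}(P(k)\ot M,M).
\]
This number is $2$ if the extension splits, and $1$ otherwise. For non-trivial $M$ it is
divisible by $D$, as we see by counting the dimension of $M\ot M^*$. This proves (ii).

Now let $D=2$. Then the extension splits for every non-trivial simple $M$, so $M$ is
projective. If $\dim M=2$, the composition factors of $M\ot M^*$ are $k$, $k$ and a
simple comodule $N$ of dimension $2$. The injective comodule $M\ot M^*$ contains $k$, so
the injective hull $P(k)$ of $k$ is one of its direct summands. Therefore
${\rm Hom}(M,M^{**})\cong{\rm Hom}(M\ot M^*,k)\neq 0$. Thus $M\cong M^{**}$, the comodule
$M\ot M^*$ is self-dual, and $N\cong N^*$.

Let $\beta:\ N\ot N\to k$ be a non-degenerate colinear form, with matrix $E=(E_{ij})$ in a
basis $n_1,n_2$. The element $z=\sum(E^{-1})_{ij}\,n_i\ot n_j$ is coinvariant. Since
$N\ot N$ is projective and $k$ is not, we have
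\[
0=\beta(z)=(E_{12}+E_{21})^2/\det E.
\]
So $E$ is symmetric. Identify $\sum t_{ij}\,n_i\ot n_j$ with the matrix $(t_{ij})E$. Then
$z$ becomes the identity matrix, $\beta$ becomes the trace, and the colinear form
\[
(v\ot w,\ v'\ot w')\mapsto\beta(w\ot v')\,\beta(v\ot w')
\]
on $N\ot N$ becomes $(A,A')\mapsto\Tr(AA')$. In characteristic $2$ we have
$\Tr(A^2)=\Tr(A)^2$. So this form induces a non-degenerate alternating colinear form on
$N'={\rm Ker}\,\beta/kz$. By the previous paragraph, applied to $N$, the comodule $N'$ is
simple of dimension $2$.

Let $U=(u_{ij})$ be the invertible matrix of coefficients of $N'$ in a symplectic basis,
and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Colinearity of the form
means that $UJU^t=J$, that is,
\[
U^{-1}=\begin{pmatrix}u_{22}&u_{12}\\u_{21}&u_{11}\end{pmatrix}.
\]
Writing out $UU^{-1}=U^{-1}U=1$, we see that the four $u_{ij}$ commute with one another.
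They generate a commutative Hopf subalgebra, of dimension at least $5$, which is not a
group algebra. By (B) and (F) it is $H$.
\end{proof}

We can now put the pieces together. The choice of a smallest dimension in the proof
below, like the use of $M\ot M^*$ above, follows \cite[Section 4.2]{gll}.

\begin{theorem}\label{te:main}
Let $q$ be an odd prime. Every Hopf algebra of dimension $2q$ over a field of
characteristic $2$ is commutative or cocommutative.
\end{theorem}

\begin{proof}
Both properties can be checked after extending scalars, so we may assume that the field
is algebraically closed. For fixed $q$ the assertion is a first order sentence in the
language of fields, and the theory of algebraically closed fields of characteristic $2$
is complete. It is therefore enough to work over $k=\overline{\FF}_2$.

By Proposition \ref{pr:index} it suffices to reach a contradiction when $G(H)$ and
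$G(H^*)$ both have order at most $2$. By Lemma \ref{le:side} we may then assume that $H$
is unimodular and not cosemisimple, and that $S^8=id$.

Call a simple module $X$ \emph{active} if $T_{X,H}$ is not unipotent. Active modules
exist by Proposition \ref{pr:cauchy}. They have dimension at least $2$: a one-dimensional
module $X$ is given by some $\gamma\in G(H^*)$, and $\gamma^2=\va$ implies $T_{X,H}^2=id$.

\emph{Step 1: the spectrum of an active module.}
Let $X$ be active, let $\xi\neq 1$ be an eigenvalue of $T_{X,H}$, and take $Y$ as in
Corollary \ref{co:double}. Since $T_{Y,k}=id$ and $[H:k]=\dim P(k)\geq 2$, we have
\[
\mu_1(Y,H)\geq[H:k]\dim Y\geq 2\dim Y,\qquad\mu_\xi(Y,H)\geq 2\dim Y.
\]
If $\xi^q\neq 1$, then Corollary \ref{co:equi} yields $q+1$ distinct eigenvalues of
multiplicity at least $2\dim Y$. This is impossible on a space of dimension $2q\dim Y$.
So $\xi^q=1$. By the same Corollary each $q$-th root of unity has multiplicity at least
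$2\dim Y$, and hence exactly $2\dim Y$, and there are no other eigenvalues. It follows
that $\dim P(k)=2$, and that $\mu_1(Y,M)=0$ for every non-trivial simple comodule $M$.

Since $X$ is a quotient of $Y$, we conclude:
\begin{itemize}
\item[($*$)] if $X$ is active and $M$ is a non-trivial simple comodule, then every
eigenvalue of $T_{X,M}$ is a primitive $q$-th root of unity.
\end{itemize}
In particular $G(H)=1$, because $T_{X,kg}^2=id$ for all $g\in G(H)$. So Lemma \ref{le:two}
applies to $H$, and the non-trivial simple comodules have dimension at least $2$.

\emph{Step 2: two identities.}
Let $\xi$ be a primitive $q$-th root of unity. For $X$ active, ($*$) gives
$\mu_1(X,H)=2\dim X$. The other $(2q-2)\dim X$ eigenvalues are evenly distributed over
the primitive $q$-th roots of unity, by Corollary \ref{co:equi}. With (\ref{mult}) this reads
\begin{equation}\label{one}
\sum_M\dim P(M)\,\mu_\xi(X,M)=2\dim X,
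\end{equation}
where $M$ runs over the non-trivial simple comodules.

Next put $s=\sum_X[H:X]\dim X$, the sum being over the active modules. The trivial module
is not active, so $0<s\leq 2q-1$. Let $M$ be a non-trivial simple comodule. The simple
modules which are not active contribute only the eigenvalue $1$ to $T_{H,M}$. Hence ($*$)
and Corollary \ref{co:equi} give
\begin{equation}\label{two}
\sum_{X\ {\rm active}}[H:X]\,\mu_\xi(X,M)=\frac{s\dim M}{q-1}.
\end{equation}

\emph{Step 3: dimensions.}
Let $\delta\geq 2$ be the smallest number which is the dimension of an active module or
of a non-trivial simple comodule. We show that the hypotheses of Lemma \ref{le:two}(iii)
hold.

Suppose first that $\delta=\dim X$ for an active module $X$. Given a non-trivial simple
comodule $M$, choose $\xi$ with $\mu_\xi(X,M)\neq 0$. All the coefficients $\dim P(M')$ in
(\ref{one}) are at least $\delta$, and the sum is $2\delta$. Hence
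$\dim P(M)\in\{\delta,2\delta\}$. By Lemma \ref{le:two}(i), and since $\dim M\geq\delta$, also
$\dim M\in\{\delta,2\delta\}$. So $\delta$ divides $D$, and Lemma \ref{le:two}(ii) gives
$\delta=D=2$. The dimensions in question are then $2$ or $4$, and they cannot all be $4$.

Suppose now that all active modules have dimension greater than $\delta$, and let $M_0$ be
a non-trivial simple comodule of dimension $\delta$. For $X$ active we have
$[H:X]\geq\dim X>\delta$, so $s\geq 9$. If $s=2q-1$, then $s$ is prime to $q-1$, and
(\ref{two}) shows that $q-1$ divides $D$. This gives $q=3$ and $s=5$, which we have just
excluded.

Hence $s\leq 2q-2$, and for $M=M_0$ the right hand side of (\ref{two}) is at most $2\delta$.
So for each $\xi$ the left hand side has a single non-zero term, and in this term
$\mu_\xi(X,M_0)=1$. By ($*$) every active $X$ appears for some $\xi$. Therefore
$[H:X]=s\delta/(q-1)$ for all active $X$. Substituting this in (\ref{two}), we see that
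$\delta$ divides $\dim M$ for every non-trivial simple $M$. Again $\delta=D=2$, and
$\dim M_0=2$.

In both cases $H$ is commutative, by Lemma \ref{le:two}(iii). But then all simple modules
are one-dimensional, and none of them is active. This contradiction completes the proof.
\end{proof}

Denote by $C_n$ the cyclic and by $D_n$ the dihedral group of order $n$. Let $\alpha_2$
and $\mu_2$ be the Frobenius kernels of the additive and of the multiplicative group.

\begin{corollary}
Over an algebraically closed field of characteristic $2$ there are exactly seven Hopf
algebras of dimension $2q$, up to isomorphism. They are the group algebras of the five
finite group schemes
\[
C_{2q},\qquad\mu_2\times C_q,\qquad\alpha_2\times C_q,\qquad D_{2q},\qquad
\alpha_2\rtimes C_q,
\]
where in the last one $C_q$ acts faithfully, together with the duals of the last two.
All of them are involutory.
\end{corollary}

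\begin{proof}
A cocommutative Hopf algebra of dimension $2q$ is the group algebra of a finite group
scheme $G=G^0\rtimes G_{\rm red}$, where $G^0$ has order $1$ or $2$. If $G^0$ is trivial,
then $G$ is $C_{2q}$ or $D_{2q}$. Otherwise $G_{\rm red}=C_q$, and $G^0$ is $\mu_2$ or
$\alpha_2$. The first of these has no non-trivial automorphisms. The automorphisms of
the second are the non-zero scalars, and any two faithful actions of $C_q$ on it differ
by an automorphism of $C_q$.

This gives the five group schemes in the statement. They are pairwise non-isomorphic,
and exactly the first three are commutative. The result now follows from
Theorem \ref{te:main} by duality.
\end{proof}

\begin{remark}\label{re:odd}
Theorem \ref{te:rat} and Propositions \ref{pr:cauchy} and \ref{pr:double} hold in every
positive characteristic $p$. In dimension $pq$, however, the count in Step 1 would need
the factor $p$ where Proposition \ref{pr:double} provides the factor $2$. Moreover,
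Proposition \ref{pr:index} depends on the index being $2$. So our argument does not
decide whether Theorem \ref{te:main} extends to dimension $pq$ in odd characteristic $p$.
\end{remark}

\end{document}
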